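\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\al}[1]{\mathcal{#1}}
\newcommand{\sr}[1]{\mathscr{#1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pf}{pf}

\begin{document}
\title[Hitchin systems for anti-invariant bundles]{A short proof of Zelaci's theorem on Hitchin systems for anti-invariant vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
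For a curve with an involution, Zelaci showed that Prym varieties of spectral curves dominate the loci of stable anti-invariant vector bundles, and he counted the components of these loci. We give a short proof which treats the symmetric, alternating, ramified and \'etale cases together. One first-order deformation argument replaces both Laumon's theorem on the nilpotent cone and the separate construction of stable bundles. The ramified alternating case needs a numerical condition, automatic when the quotient curve has genus at least two. We show that the statement is false whenever this condition fails.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a smooth connected complex projective curve of genus $g\geqslant2$, and let $\al U_X(r,0)$ be its moduli space of stable bundles of rank $r$ and degree $0$. A cotangent vector at $E$ is a Higgs field $\phi\in H^0(X,\End E\otimes K_X)$. Hitchin's map $\sr H$ \cite{Hi} sends it to the point $s\in W=\bigoplus_{i=1}^rH^0(X,K_X^i)$ given by
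$$\det(x-\phi)=P_s(x):=x^r+s_1x^{r-1}+\dots+s_r.$$
Beauville, Narasimhan and Ramanan \cite{BNR} showed that
$$\Pi:T^*\al U_X(r,0)\to\al U_X(r,0)\times W,\qquad (E,\phi)\mapsto(E,\sr H(\phi)),$$
is dominant. Consequently, for general $s$, a general bundle is the direct image of a line bundle on the spectral curve $\tilde X_s=\{P_s=0\}\subset|K_X|$.

Zelaci \cite{Z} found the counterpart of this result for Prym varieties. Let $\sigma$ be a non-trivial involution of $X$. The quotient map $\pi:X\to Y$ has a ramification divisor $R$ of degree $2n$, and $\pi_*\al O_X=\al O_Y\oplus\Delta^{-1}$. For a sign $\e=\pm$, let $\al U_X^{\sigma,\e}(r)\subset\al U_X(r,0)$ consist of the bundles having an isomorphism $\psi:\sigma^*E\to E^*$ with $\sigma^*\psi=\e\,{}^t\psi$. These anti-invariant bundles are called $\sigma$-symmetric if $\e=+$ and $\sigma$-alternating if $\e=-$. With $M=K_Y\otimes\Delta$ we have $K_X=\pi^*M$, and as in \cite{Z} we put
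\begin{align*}
W^{\sigma,+}&=\textstyle\bigoplus_{i=1}^rH^0(Y,M^i)\subset W,\\
W^{\sigma,-}&=\{s\in W^{\sigma,+}\mid P_s\text{ is a square over each point of }R\}.
\end{align*}
The Prym variety of a double cover will mean the whole kernel of its norm map. We prove the two main theorems of \cite{Z}.

\begin{theo}\label{ramified}
Let $\pi$ be ramified.
\begin{enumerate}
\item The map $\Pi:T^*\al U_X^{\sigma,+}(r)\to\al U_X^{\sigma,+}(r)\times W^{\sigma,+}$ is well defined and dominant. For general $s\in W^{\sigma,+}$ the curve $\tilde X_s$ is smooth, $\sigma$ lifts to an involution $\tilde\sigma$ of it, and direct image gives a dominant rational map
$$\al P^+\dashrightarrow\al U_X^{\sigma,+}(r)$$
from a translate of the Prym variety of $\tilde X_s\to\tilde X_s/\tilde\sigma$. The locus $\al U_X^{\sigma,+}(r)$ is non-empty and irreducible.
\item Let $r$ be even, with
\begin{equation}\label{star}
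r(g-1)>2n.\tag{$*$}
\end{equation}
The map $\Pi:T^*\al U_X^{\sigma,-}(r)\to\al U_X^{\sigma,-}(r)\times W^{\sigma,-}$ is well defined and dominant. For general $s\in W^{\sigma,-}$ the curve $\tilde X_s$ is singular, $\sigma$ lifts to a fixed-point-free involution $\hat\sigma$ of its normalisation $\hat X_s$, and direct image gives a dominant rational map
$$\al P^-\dashrightarrow\al U_X^{\sigma,-}(r)$$
from a translate of the Prym variety of $\hat X_s\to\hat X_s/\hat\sigma$. The locus $\al U_X^{\sigma,-}(r)$ has exactly two connected components.
\end{enumerate}
\end{theo}

\begin{theo}\label{etale}
Let $\pi$ be \'etale. Then $W^{\sigma,+}=W^{\sigma,-}$, and tensoring with a line bundle of norm $\Delta$ gives $\al U_X^{\sigma,+}(r)\cong\al U_X^{\sigma,-}(r)$. For both signs, $\Pi:T^*\al U_X^{\sigma,\e}(r)\to\al U_X^{\sigma,\e}(r)\times W^{\sigma,\e}$ is dominant and $\al U_X^{\sigma,\e}(r)$ has exactly two connected components. For general $s$, direct image gives dominant rational maps $\al P^\e\dashrightarrow\al U_X^{\sigma,\e}(r)$, where $\al P^+$ and $\al P^-$ are distinct translates of the Prym variety of $\tilde X_s\to\tilde X_s/\tilde\sigma$.
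\end{theo}

\begin{rema}
Condition \eqref{star} is absent from the statement in the arXiv version of \cite{Z}, to which we refer throughout. Since $g-1=2g_Y-2+n$, it fails only when $r=2$ and $g_Y\leqslant1$, or when $g_Y=0$ and $(r,g)$ is $(4,2)$, $(4,3)$ or $(6,2)$. In each of these cases the conclusion of Theorem \ref{ramified}(2) is false, by Proposition \ref{sharp}. So we prove the statement of \cite{Z} in every case in which it is true.
\end{rema}

The proof in \cite{Z} obtains dominance from Laumon's theorem that the nilpotent cone is Lagrangian \cite{La}. It then studies the Hitchin fibres case by case, using torsion-free sheaves when the spectral curve is singular. Stable anti-invariant bundles are constructed separately, from cyclic \'etale covers and for $g_Y\geqslant1$.

Our proof looks at \emph{all} nilpotent Higgs fields on an anti-invariant bundle, which need not be stable. After a small deformation of the bundle, all of them are self-adjoint (Proposition \ref{deform}). Cotangent vectors are skew-adjoint, so the Hitchin map of the deformed bundle is surjective. By Riemann--Roch, the same property forces the bundle to be stable (Proposition \ref{stable}). Thus one statement gives dominance and the non-emptiness of each expected component. No symplectic geometry and no auxiliary covers are needed, and the singular spectral curves are handled by completing a square. Apart from standard facts on curves and their moduli of bundles, we use only the three classical results recalled in Section \ref{prelim}, all of which are also used in \cite{Z}.

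Several ideas are borrowed. The passage from the absence of nilpotent fields to dominance is that of \cite{BNR} and \cite{Z}; see also \cite{PP}. Pairing a nilpotent field with the deformations that preserve a flag is the mechanism behind the isotropy of the nilpotent cone \cite{La,Gi}, and behind its parahoric versions \cite{Va,BKV}. Proposition \ref{stable} extends Laumon's remark that very stable bundles are stable. It uses the subbundle $F\cap F^\perp$, as Ramanan does for orthogonal bundles \cite{Ra}; compare \cite{Z2}. The Pfaffian and the parity invariant appear in \cite{Z}, and we take the latter in the form given in \cite{Z3}. The Cayley--Hamilton identity for the Pfaffian is used in \cite[\S3]{HS}, and spectral data for \'etale $\pi$ already occur in \cite{LN}. Later work such as \cite{BBMP,Re} builds on \cite{Z}, and we know of no other proof of the two theorems.

\medskip
\textbf{Plan of the paper.} Section \ref{prelim} fixes notation. Section \ref{bundles} contains the deformation argument and the proof of stability. Section \ref{hitchin} describes the spectral curves and proves the theorems. The appendix shows that \eqref{star} is necessary.

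\section{Preliminaries}\label{prelim}
We fix $r$ and $\e$. If $\pi$ is ramified, we speak of the \emph{orthogonal case} when $\e=+$ and of the \emph{symplectic case} when $\e=-$. In the symplectic case we write $r=2m$ and, except in the appendix, we assume \eqref{star}. So in all cases
\begin{equation}\label{pos}
\tfrac r2(g-1)+\e n>0.
\end{equation}

Let $Z$ be a smooth connected projective curve with a non-trivial involution, again written $\sigma$, and with quotient $\rho:Z\to Z'$. We always linearise $\al O_Z$ and $K_Z$ by pull-back of functions and of differential forms. Thus $\sigma$ acts by $-1$ on the fibre of $K_Z$ at a fixed point, and trivially on $H^1(Z,K_Z)$. A bar denotes the action on sections, and subscripts $\pm$ denote eigenspaces. For instance, $(\pi_*K_X)_+=K_Y$ and $(\pi_*K_X)_-=M$.

We use the following classical results.

\smallskip
\noindent\textbf{Lefschetz formula} \cite{AB}. A linearised vector bundle $V$ on $X$ satisfies
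$$h^0(V)_--h^1(V)_-=\tfrac12\chi(V)-\tfrac14\textstyle\sum_{p\in R}\tr(\sigma|V_p).$$

\noindent\textbf{Duality} \cite[Ex.\ III.6.10, III.7.2]{Ha}. Let $q:C\to C'$ be a finite map of smooth projective curves, and let $\omega=K_C\otimes q^*K_{C'}^{-1}$. For a vector bundle $F$ on $C$, the trace $\Tr:q_*\omega\to\al O_{C'}$ induces an isomorphism of $q_*\al O_C$-modules $q_*(F^*\otimes\omega)\cong(q_*F)^*$.

\smallskip
\noindent\textbf{Mumford's theorems} \cite{M1,M2}. The map $\Nm:\Pic(Z)\to\Pic(Z')$ is onto. If $\rho$ is ramified, its fibres are irreducible. If $\rho$ is \'etale, $\Nm^{-1}(K_{Z'})$ has two irreducible components, and $h^0$ is even on one and odd on the other. Finally, $h^0\bmod2$ is locally constant in any family of vector bundles on $Y$ with a non-degenerate symmetric $K_Y$-valued form.

\begin{defi}
Let $\omega$ be a linearised line bundle on $Z$. An \emph{$\omega$-valued $\e$-form} on a vector bundle $E$ is a perfect pairing $h:E\otimes\sigma^*E\to\omega$ such that
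$$h(w,v)=\e\,\overline{h(v,w)}.$$
Here $v,w$ are rational sections of $E$, and $h(v,w)$ stands for $h(v\otimes\sigma^*w)$. An \emph{$\e$-bundle} is a vector bundle of rank $r$ on $X$ with an $\al O_X$-valued $\e$-form.
\end{defi}

An $\e$-bundle has degree $0$, and $\al U_X^{\sigma,\e}(r)$ is the locus of those which are stable as vector bundles. Signs multiply under tensor product.

\begin{lemm}\label{norm}
Suppose that $\sigma$ acts by $\e$ on the fibre of $\omega$ at every fixed point. A line bundle $L$ on $Z$ has an $\omega$-valued $\e$-form if and only if $\Nm L\cong(\rho_*\omega)_\e$.
\end{lemm}
\begin{proof}
The hypothesis says that $\rho^*((\rho_*\omega)_\e)\to\omega$ is an isomorphism. Also $L\otimes\sigma^*L=\rho^*\Nm L$, and the exchange of factors is the pull-back linearisation. So an $\e$-form is an equivariant isomorphism $\rho^*\Nm L\to\rho^*((\rho_*\omega)_\e)$, that is, one which comes from $Z'$.
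\end{proof}

\section{Anti-invariant vector bundles}\label{bundles}
\subsection{Infinitesimal study}
Let $(E,h)$ be an $\e$-bundle. The adjoint $u\mapsto u^\dagger$, defined by $h(uv,w)=h(v,u^\dagger w)$, is a linearisation of $\End E$. On $\End E=E\otimes\sigma^*E$ it is $\e$ times the exchange of factors, so its trace over a point of $R$ is $\e r$. We also write $\dagger$ for the induced involutions of $H^1(\End E)$ and $H^0(\End E\otimes K_X)$. Since $\tr u^\dagger=\overline{\tr u}$, they preserve the Serre pairing between these spaces. The same holds for the traceless part $\End_0E$.

The involution $E\mapsto\sigma^*E^*$ of the smooth variety $\al U_X(r,0)$ has a smooth fixed locus. Its differential at a fixed point is $\xi\mapsto-\xi^\dagger$, because dualising replaces transition matrices by their inverse transposes. \'Etale locally on the fixed locus there is a universal bundle, and the lines $\Hom(\sigma^*E,E^*)$ form a line bundle. A generator of it is a family of forms, whose sign is locally constant. Hence $\al U_X^{\sigma,\e}(r)$ is smooth, it carries \'etale locally a universal family of $\e$-bundles, and
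$$T_E^*\al U_X^{\sigma,\e}(r)=H^0(\End E\otimes K_X)_-.$$

Let $V\subset\End E$ be a subbundle preserved by $\dagger$, and suppose that $\dagger$ has trace $\e k$ on $V_p$ for all $p\in R$. The Lefschetz formula for $V\otimes K_X$ gives
\begin{equation}\label{RR}
2h^0(V\otimes K_X)_-\geqslant\deg V+(g-1)\rk V+\e nk.
\end{equation}

\subsection{Admissible bundles}
\begin{defi}
An $\e$-bundle $E$ is \emph{admissible} if $\phi^\dagger=\phi$ for every nilpotent $\phi\in H^0(\End E\otimes K_X)$.
\end{defi}

Below, \emph{very general} means outside a countable union of proper closed subsets.

\begin{prop}\label{deform}
Every $\e$-bundle $E_0$ belongs to a family of $\e$-bundles $(E_t)$ over a smooth irreducible variety $T$ whose very general member is admissible.
\end{prop}
\begin{proof}
We first build a family with enough tangent directions. Choose $p\in X\smallsetminus R$ and put $p'=\sigma(p)$. Take a $\sigma$-stable neighbourhood $\Omega$ of $p$ on which $E_0$ is trivial and $p$ is the divisor of a function $z$. The curve $X\smallsetminus\{p\}$ is affine, and nilpotent matrices span $\mathfrak{sl}_r$. So $H^1(\End_0E_0)$ is spanned by the classes of finitely many principal parts $\xi_i=z^{-k_i}\nu_i$ at $p$, with $\nu_i$ constant and nilpotent. For $t\in\bb C^\ell$ put
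$$\gamma_t=\exp(t_1\xi_1)\cdots\exp(t_\ell\xi_\ell).$$
This is an automorphism of $E_0$ over $\Omega\smallsetminus\{p\}$, polynomial in $t$ and of determinant $1$. Let $E_t$ be the sheaf of rational sections of $E_0$ which equals
$$E_0\text{ on }X\smallsetminus\{p,p'\},\qquad\gamma_tE_0\text{ on }\Omega\smallsetminus\{p'\},\qquad(\gamma_t^\dagger)^{-1}E_0\text{ on }\Omega\smallsetminus\{p\}.$$
Since $h(\gamma_tv,(\gamma_t^\dagger)^{-1}w)=h(v,w)$, this is a family of $\e$-bundles. Its determinant is constant. Its Kodaira--Spencer map at $t$ therefore takes values in $H^1(\End_0E_t)_-$. At $t=0$ it is onto this space, since its image contains the classes $[\xi_i]-[\xi_i]^\dagger$. As $H^1$ on a curve commutes with base change, it stays onto on a Zariski neighbourhood $T$ of $0$.

By the existence of relative Quot schemes, the pairs formed by a point $t\in T$ and a flag of subbundles of $E_t$ are parametrised by countably many schemes of finite type over $T$. After stratifying, we may take these to be smooth varieties $Z_j$. By generic smoothness, a very general $t$ is a regular value of all the maps $Z_j\to T$.

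Fix such a $t$ and a nilpotent Higgs field $\phi$ on $E_t$. The subbundles $\ker\phi^i$ form a flag, hence a point of some $Z_j$ over $t$. Every tangent vector of $T$ at $t$ lifts to this point. So every class in $H^1(\End_0E_t)_-$ is represented by a cocycle $(\eta_{ab})$ of endomorphisms preserving the flag. Since $\phi$ strictly lowers the flag, $\tr(\eta_{ab}\phi)=0$. Thus the traceless field $\phi$ is orthogonal to $H^1(\End_0E_t)_-$, which means that $\phi^\dagger=\phi$.
\end{proof}

\begin{prop}\label{stable}
An admissible $\e$-bundle $E$ is stable.
\end{prop}
\begin{proof}
For any subbundle $F$, the orthogonal $F^\perp\cong\sigma^*(E/F)^*$ has the same degree as $F$. Suppose that $0\neq F\subsetneq E$ and $\deg F\geqslant0$. Let $k$ be the rank of the subbundle $N=F\cap F^\perp$. We have $N\subset N^\perp$, so $k\leqslant r/2$.

First, $k>0$. Indeed,
$$\chi(\Hom(E/F,F)\otimes K_X)=r\deg F+(g-1)(\rk F)(r-\rk F)>0,$$
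so some Higgs field $\phi\neq0$ kills $F$ and has image in $F\otimes K_X$. It is nilpotent, hence equal to $\phi^\dagger$, whose image lies in $F^\perp\otimes K_X$.

Next, $\deg N\geqslant0$. Indeed, the sum map $F\oplus F^\perp\to N^\perp$ has kernel $N$ and is generically onto, so $2\deg F-\deg N\leqslant\deg N^\perp=\deg N$.

Now let $V$ be the bundle of endomorphisms which map $E$ into $N^\perp$, map $N^\perp$ into $N$, and kill $N$. With $G=N^\perp/N$, which has degree $0$, there is an exact sequence
$$0\to\Hom(E/N^\perp,N)\to V\to\Hom(G,N)\oplus\Hom(E/N^\perp,G)\to0.$$
So $\rk V=k(2r-3k)\geqslant kr/2$ and $\deg V=2(r-k)\deg N\geqslant0$. The adjoint preserves $V$ and swaps the two summands on the right. On the left-hand term $N\otimes\sigma^*N$ it is $\e$ times the exchange of factors. Its trace over a point of $R$ is therefore $\e k$. By \eqref{RR} and \eqref{pos},
$$2h^0(V\otimes K_X)_-\geqslant k\left(\tfrac r2(g-1)+\e n\right)>0.$$
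This gives a nilpotent field $\phi\neq0$ with $\phi^\dagger=-\phi$, contradicting admissibility.
\end{proof}

\section{The Hitchin system for anti-invariant vector bundles}\label{hitchin}
\subsection{The Hitchin base}
Let $B\subset Y$ be the branch divisor. In the symplectic case we complete the square. For $s\in W^{\sigma,+}$ there is a unique way to write
\begin{equation}\label{square}
P_s=Q^2+A,\qquad Q=x^m+\sum_{i=1}^ma_ix^{m-i},\qquad A=\sum_{i=m+1}^ra_ix^{r-i},
\end{equation}
with $a_i\in H^0(Y,M^i)$. The change of coordinates $(s_i)\mapsto(a_i)$ is polynomial, triangular and weighted homogeneous. Uniqueness also holds in each fibre, so $P_s$ is a square over a point exactly when $A$ vanishes over it. Put $M_i=M^i$ for $i\leqslant m$ and $M_i=M^i(-B)$ for $i>m$. Outside the symplectic case, put $a_i=s_i$ and $M_i=M^i$ for all $i$. In all cases the $a_i$ identify the base with an affine space:
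\begin{equation}\label{base}
W^{\sigma,\e}\cong\textstyle\bigoplus_{i=1}^rH^0(Y,M_i).
\end{equation}

We have $H^1(M)=H^0(\Delta^{-1})^*=0$. The other $M_i$ have degree greater than $g-1-n=2g_Y-2$, by $\deg M=g-1$ and, in the symplectic case, by \eqref{star}. So $H^1(M_i)=0$ for all $i$, and Riemann--Roch gives
\begin{equation}\label{dim}
2\dim W^{\sigma,\e}=r^2(g-1)+\e nr.
\end{equation}

\begin{prop}\label{onto}
For an $\e$-bundle $E$, the Hitchin map restricts to
$$\sr H_E:H^0(\End E\otimes K_X)_-\to W^{\sigma,\e}.$$
In the symplectic case, the polynomial $Q$ attached to $\sr H_E(\phi)$ satisfies $Q(\phi)=0$ at each point of $R$. If $E$ is admissible, then $\sr H_E$ is surjective.
\end{prop}
\begin{proof}
Locally over $Y$ write $\phi=u\otimes\alpha$, where $\alpha$ generates $M=(\pi_*K_X)_-$. Then $\phi^\dagger=-\phi$ means $u^\dagger=u$. So the characteristic polynomial of $u$ has invariant coefficients, and $\sr H_E(\phi)\in W^{\sigma,+}$.

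In the symplectic case, let $J$ be the matrix of the symplectic form $h_p$ at $p\in R$. The matrix $J(x-u_p)$ is skew-symmetric. Hence $\det(x-u_p)$ is the square of $Q_p(x)=\pf(J(x-u_p))/\pf J$, and $\sr H_E(\phi)\in W^{\sigma,-}$. For a skew-symmetric matrix $S$, the entries of $\pf(S)S^{-1}$ are polynomials in those of $S$. So $Q_p(x)(x-u_p)^{-1}$ is polynomial in $x$, which means that $Q_p(u_p)=0$.

In the coordinates \eqref{base}, $\sr H_E$ is given by homogeneous polynomials of positive degrees. Their common zeros are the nilpotent fields with $\phi^\dagger=-\phi$. If $E$ is admissible, the only common zero is $0$, so $\sr H_E$ is finite. By \eqref{RR} for $V=\End E$ and by \eqref{dim}, its source has dimension at least $\dim W^{\sigma,\e}$. It is therefore surjective.
\end{proof}

\subsection{Spectral curves}
For $s\in W^{\sigma,\e}$ the equation $P_s=0$ also defines a curve $\tilde Y_s\subset|M|$, and $\tilde X_s=X\times_Y\tilde Y_s$. So $\tilde\sigma=\sigma\times\mathrm{id}$ lifts $\sigma$, with quotient $\tilde Y_s$. Call $s$ \emph{regular} if $\tilde X_s$ is integral, $\tilde Y_s$ is smooth and, outside the symplectic case, $\tilde X_s$ is smooth.

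\begin{lemm}\label{regular}
The regular points form a dense open subset of $W^{\sigma,\e}$.
\end{lemm}
\begin{proof}
The conditions are open in flat proper families, so by \eqref{base} one example is enough. The case $r=1$ is trivial. If $r\geqslant2$, then $\deg M_r\geqslant2c$, where $c=m(g-1)-n$ in the symplectic case and $c=g-1$ otherwise. In both cases $c\geqslant\max(1,2g_Y-2)\geqslant g_Y$. So $M_r$ has positive degree and no base point. By Bertini's theorem it has a section $a$ whose divisor is non-zero, reduced and disjoint from $B$.

Take $P_s=x^r+a$. As a section of $M^r$, $a$ has simple zeros, so $\tilde Y_s$ is smooth. Outside the symplectic case $\pi^*a$ also has simple zeros, so $\tilde X_s$ is smooth. In all cases $\tilde X_s$ is integral, by Eisenstein's criterion at a zero of $\pi^*a$ outside $R$.
\end{proof}

Fix a regular $s$. Let $C=\hat X_s$ be the normalisation of $\tilde X_s$, with its projection $q:C\to X$. We write $\sigma$ also for the involution induced on $C$. As $D=\tilde Y_s$ is smooth, the quotient map is $\rho:C\to D$. It is ramified in the orthogonal case, where $\sigma$ fixes the points over $R$. It is \'etale if $\pi$ is.

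\begin{lemm}\label{normalisation}
In the symplectic case, $\tilde X_s$ is singular exactly at the points over $R$. If $z$ is a local parameter at $p\in R$ with $\bar z=-z$, then near $p$ the curve $C$ is obtained from $\tilde X_s$ by adjoining the function $y=Q/z$. The cover $\rho$ is \'etale.
\end{lemm}
\begin{proof}
Away from $R$, the curve $\tilde X_s$ is \'etale over $D$. Trivialise $M$ near $\pi(p)$, where $z^2$ is a local parameter of $Y$. Then $P_s=Q^2+z^2A_1$, where $Q$ and $A_1$ are polynomials in $x$ with coefficients in $\al O_Y$. At a point of $\tilde X_s$ over $p$ we have $z=Q=0$. So this point is singular, and the smoothness of $D$ forces $A_1\neq0$ there.

The equations
$$Q-zy=0,\qquad y^2+A_1=0$$
define a scheme which is finite over $\tilde X_s$ and isomorphic to it where $z\neq0$. Where $z=0$ we have $y\neq0$, and the Jacobian determinant with respect to $(z,y)$ is $-2y^2\neq0$. So this scheme is a smooth curve, and it is the normalisation. The involution $(z,x,y)\mapsto(-z,x,-y)$ has no fixed point on it.
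\end{proof}

Let $\omega=K_C\otimes q^*K_X^{-1}$. Fixed points on $C$ occur only in the orthogonal case, and there $\sigma$ acts on the fibre of $\omega$ by $(-1)(-1)=\e$. By Lemma \ref{norm}, the line bundles on $C$ having an $\omega$-valued $\e$-form make up the following translate of the Prym variety of $\rho$:
$$\al P^\e=\Nm^{-1}\big((\rho_*\omega)_\e\big)\subset\Pic(C).$$

\begin{prop}\label{spectral}
If $L\in\al P^\e$, then $q_*L$ is an $\e$-bundle. Conversely, if $E$ is an $\e$-bundle and $s$ is in the image of $\sr H_E$, then $E\cong q_*L$ for some $L\in\al P^\e$.
\end{prop}
\begin{proof}
Let $L$ be a line bundle on $C$. By duality, $b\mapsto h=\Tr\circ\,b$ is a bijection from the perfect pairings $L\otimes\sigma^*L\to\omega$ to those perfect pairings $q_*L\otimes\sigma^*q_*L\to\al O_X$ which satisfy
\begin{equation}\label{linear}
h(fv,w)=h(v,\bar fw)\qquad\text{for all }f\in\bb C(C).
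\end{equation}
The trace commutes with $\sigma$, so $b$ is an $\e$-form if and only if $h$ is. This proves the first assertion.

Let $s=\sr H_E(\phi)$, and write $\phi=u\otimes\alpha$ locally as before. By Cayley--Hamilton, letting $x$ act as $u$ makes $E$ a module over $\al O_{\tilde X_s}$. As $\tilde X_s$ is integral of degree $r$ over $X$, this module is torsion-free of rank one. In the symplectic case, $Q(u)/z$ is regular by Proposition \ref{onto}, so the action extends to $\al O_C$ by Lemma \ref{normalisation}. Thus in all cases $E=q_*L$ for a line bundle $L$ on $C$. Identity \eqref{linear} holds for $f\in\bb C(X)$, and for $f=x$ because $u^\dagger=u$ and $\bar x=x$. So it holds on $\bb C(C)=\bb C(X)[x]$, and $L\in\al P^\e$.
\end{proof}

\subsection{Proof of Theorems \ref{ramified} and \ref{etale}}
Write $\al U=\al U_X^{\sigma,\e}(r)$ and let $s$ be regular. The assertions on spectral curves are contained in Lemmas \ref{regular} and \ref{normalisation}.

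\subsubsection{Dominance}
By Proposition \ref{spectral}, $\e$-bundles exist. By Propositions \ref{deform} and \ref{stable}, the admissible ones form a non-empty dense subset $\al A\subset\al U$. By Proposition \ref{onto}, $\Pi$ maps $T^*\al U$ to $\al U\times W^{\sigma,\e}$, and its image contains $\al A\times W^{\sigma,\e}$. So $\Pi$ is dominant.

On the open subset of $\al P^\e$ where $q_*L$ is stable, $q_*$ is a morphism to $\al U$. Its image contains $\al A$ by Propositions \ref{onto} and \ref{spectral}, so it is dense. In the orthogonal case $\al P^+$ is irreducible, hence so is $\al U$. This proves Theorem \ref{ramified}(1).

\subsubsection{The two components}
In the symplectic and \'etale cases, Lemma \ref{norm} applies to $K_X$ and gives a line bundle $\kappa$ on $X$ with a $K_X$-valued $\e$-form. For an $\e$-bundle $E$ put
$$\delta(E)=h^0(X,E\otimes\kappa)\bmod2.$$
The bundle $E\otimes\kappa$ has a $K_X$-valued form of sign $+$. By duality, its trace is a non-degenerate symmetric $K_Y$-valued form on $\pi_*(E\otimes\kappa)$. By Mumford, $\delta$ is therefore locally constant in families of $\e$-bundles. In particular, $\al U$ is the disjoint union of the open sets $\al U_i=\{\delta=i\}$, $i=0,1$.

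If $L\in\al P^\e$, then $L\otimes q^*\kappa$ has a $K_C$-valued form of sign $+$. As $\rho$ is \'etale, Lemma \ref{norm} shows that its norm is $K_D$. So tensoring with $q^*\kappa$ identifies $\al P^\e$ with $\Nm^{-1}(K_D)$. Now $\delta(q_*L)=h^0(L\otimes q^*\kappa)\bmod 2$. Hence $\al P^\e$ has two irreducible components $\al P_0$ and $\al P_1$, with $\delta(q_*L)=i$ on $\al P_i$.

Take $L\in\al P_i$ and deform $q_*L$ to an admissible bundle. This bundle is stable and has $\delta=i$, so $\al U_i\neq\emptyset$. Since the image of $q_*$ is dense, $q_*$ is defined on a non-empty open subset of $\al P_i$, which dominates $\al U_i$. So $\al U_0$ and $\al U_1$ are irreducible, and they are the connected components of $\al U$. This completes the proof of Theorem \ref{ramified}(2).

\subsubsection{The \'etale case}
It remains to compare the two signs. As $R=\emptyset$, we have $W^{\sigma,+}=W^{\sigma,-}$. Since $\Delta\cong\Delta^{-1}=(\pi_*\al O_X)_-$, a line bundle of norm $\Delta$ and its inverse have forms of sign $-$, by Lemma \ref{norm}. Tensoring with them gives mutually inverse isomorphisms between $\al U_X^{\sigma,+}(r)$ and $\al U_X^{\sigma,-}(r)$. Finally, $(\rho_*\omega)_+$ and $(\rho_*\omega)_-$ differ by $(\rho_*\al O_C)_-$, which is non-trivial because $C$ is connected. So $\al P^+\neq\al P^-$, and Theorem \ref{etale} is proved. \qed

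\section{Appendix: the excluded cases}
This appendix is not used in the proofs above.

\begin{prop}\label{sharp}
Let $\pi$ be ramified, $r=2m$ and $r(g-1)\leqslant2n$. For every $s\in W^{\sigma,-}$, no stable bundle of rank $r$ is the direct image of a line bundle on the normalisation of $\tilde X_s$. So either $\al U_X^{\sigma,-}(r)$ is empty or such direct images do not dominate it, and the conclusion of Theorem \ref{ramified}(2) fails.
\end{prop}
\begin{proof}
The inequality $m(2g_Y-2+n)\leqslant n$ forces $g_Y=0$, or $g_Y=m=1$. Formulas \eqref{square} and \eqref{base} do not depend on \eqref{star}. We have $\deg M_i<0$ for $m<i<r$, and $\deg M_r\leqslant0$. So $P_s=Q^2+a_r$.

If $a_r\neq0$, then $m(g-1)=n$ and the section $\pi^*a_r$ of $K_X^r$ has divisor $2R$. Moreover $M^m\cong\Delta$: the degrees agree if $g_Y=0$, and $K_Y$ is trivial if $g_Y=1$. Hence $K_X^m\cong\al O_X(R)$ and $\pi^*a_r=-b^2$ for some $b\in H^0(X,K_X^m)$. If $a_r=0$, take $b=0$.

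In both cases $P_s=(Q-b)(Q+b)$ over $X$, so each component of $\tilde X_s$, with its reduced structure, has degree at most $m$ over $X$. The direct image of a line bundle on the normalisation is then a direct sum of bundles of rank at most $m$.
\end{proof}

\end{document}
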